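\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{\star}{\rightharpoonup}}
\newcommand{\Ju}{\widehat{J_u}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

\title[Limits of planar Ambrosio-Tortorelli critical points]
{A short proof of stationarity for limits of critical points of the planar
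Ambrosio-Tortorelli functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babadjian, Rakovsky and Rodiac proved that, in the plane, a limit of critical
points of the Ambrosio-Tortorelli functional with bounded energy is stationary
for the Mumford-Shah functional as soon as the phase-field energy converges to
the length of the jump set. We give a short proof of their theorem, up to the
boundary and under the same assumptions. Wirtinger's inequality on circles
shows that the elastic energy can concentrate only on a rectifiable set, and on
such a set the limiting stress-energy tensor is determined by its trace. The
argument needs neither varifolds, nor blow-ups, nor the structure theorem of
De Philippis and Rindler.
\end{abstract}

\maketitle

\section{Introduction}

Edges in images and cracks in brittle solids are commonly modelled by the jump
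set of a function with finite Mumford-Shah energy \cite{MS,FM}. Given a bounded
open set $\Omega\subset\R^2$ and a Dirichlet datum $g$, this energy reads
\[
MS(u)=\int_\Omega|\nabla u|^2\,dx+\HH^1(\Ju),\qquad
\Ju:=J_u\cup(\partial\Omega\cap\{u\neq g\}),
\]
where $u\in SBV^2(\Omega)$ and boundary values are inner traces. Ambrosio and
Tortorelli \cite{AT} approximated the Mumford-Shah energy, in the sense of
$\Gamma$-convergence, by
\[
AT_\e(u,v)=\int_\Omega(\eta_\e+v^2)|\nabla u|^2\,dx
+\int_\Omega\Big(\e|\nabla v|^2+\frac{(1-v)^2}{4\e}\Big)dx,
\]
with $\eta_\e>0$ and $\eta_\e/\e\to0$. The two integrals are called the elastic
energy and the phase-field energy.

Since $AT_\e$ is not convex, computations may produce critical points that do
not minimize it, and $\Gamma$-convergence does not identify their limits. The
study of these limits was started in dimension one by Francfort, Le and Serfaty
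\cite{FLS}. In any dimension, Babadjian, Millot and Rodiac \cite{BMR} showed
that the limit $u$ is stationary for $MS$, that is, critical for inner
variations, provided $AT_\e(u_\e,v_\e)\to MS(u)$. Babadjian, Rakovsky and
Rodiac \cite{BRR} then found that in the plane it is enough for the phase-field
energy to converge.

The difficulty in \cite{BRR} is that part of the elastic energy may be lost in
the limit. The proof given there, which is the only one known to us, shows by a
blow-up that the corresponding defect measure is singular. It then combines a
limiting varifold with the theorem of De Philippis and Rindler \cite{DPR} to
describe the singular part of the stress-energy tensor. Two further blow-ups,
in the interior and at the boundary, identify this singular part.

The purpose of this note is to prove the same theorem by elementary means. The
main point is Proposition \ref{prop:defect}: the defect measure is carried by
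$J_u\cup\partial\Omega$ and a set of zero length. This is stronger than
singularity, but it has a shorter proof, and it makes the structure theory of
singular measures unnecessary. Apart from textbook material, we use two
published results, which are also part of the background of \cite{BRR}: the
$\Gamma$-liminf inequality of \cite{AT}, and the regularity of critical points
for fixed $\e$. No asymptotic result of \cite{BMR} or \cite{BRR} is assumed.

We first fix the notation and list the facts we need from \cite{AFP}.

\subsection*{Linear algebra}
We write $(a\otimes b)_{ij}=a_ib_j$, $A:B=\Tr(A^TB)$ and $|A|^2=A:A$. For
$p\in\R^2$ we set
\[
S(p):=|p|^2\Id-2p\otimes p,\qquad\text{so that}\qquad
\Tr S(p)=0,\quad |S(p)|=\sqrt2\,|p|^2 .
\]

\subsection*{Measures}
Measures are finite Radon measures on $\R^2$, and a function $f\in L^1(\Omega)$
is identified with $f\LL^2\res\Omega$. Weak$^\star$ convergence is denoted by
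$\wsto$, and $B_r(x)$ is an open disc.
\begin{itemize}
\item[(M1)] If $\mu,\sigma\geq0$, then for $\sigma$-a.e.\ $x$ the ratio
$\mu(B_r(x))/\sigma(B_r(x))$ tends, as $r\to0$, to the finite limit
$\frac{d\mu}{d\sigma}(x)$ \cite[Theorem 2.22]{AFP}. In particular,
$\sigma\leq\mu$ whenever this inequality holds on all discs.
\item[(M2)] If $E$ is a Borel set with $\HH^1(E)<\infty$, then
$\HH^1(E\cap B_r(x))=o(r)$ for $\HH^1$-a.e.\ $x\notin E$
\cite[Section 2.9]{AFP}.
\end{itemize}
A Borel set $\Sigma$ is \emph{rectifiable} if $\HH^1(\Sigma)<\infty$ and
$\Sigma$ is covered, up to an $\HH^1$-null set, by countably many rotated
graphs of functions in $\CC^1(\R)$. On each of these graphs, the approximate
normal $\nu_\Sigma$ agrees $\HH^1$-a.e., up to sign, with the normal to the
graph.

\subsection*{Functional spaces}
The space $SBV^2(\Omega)$ consists of those $u\in BV(\Omega)$ with no Cantor
part whose approximate gradient $\nabla u$ is square integrable and whose jump
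set $J_u$ has finite length. The sets $J_u$ and $\Ju$ are rectifiable, and
their normal is denoted by $\nu_u$. The slicing theorem
\cite[Theorems 3.107 and 3.108]{AFP}, applied in polar coordinates, gives the
following.
\begin{itemize}
\item[(S)] Let $u\in SBV^2(\Omega)$ and $x\in\Omega$. For a.e.\
$r<\dist(x,\partial\Omega)$ such that $\partial B_r(x)\cap J_u=\emptyset$, the
restriction of $u$ to $\partial B_r(x)$ belongs to $H^1(\partial B_r(x))$, and
its derivative is the tangential component of $\nabla u$.
\end{itemize}

\section{Setting of the problem and statement of the main result}

From now on $\Omega\subset\R^2$ is a bounded open set of class $\CC^{2,1}$,
with outer unit normal $\nu$ and unit tangent $\tau$, and
$g\in\CC^{2,\alpha}(\partial\Omega)$ for some $\alpha\in(0,1)$. We write
$\nabla g=(\partial_\tau g)\tau$. The parameter $\e$ runs through a sequence
tending to $0$, and subsequences are not relabeled.

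A \emph{critical point} of $AT_\e$ is a weak solution
$(u_\e,v_\e)\in H^1(\Omega)\times(H^1(\Omega)\cap L^\infty(\Omega))$ of
\begin{equation}\label{eq:EL}
\begin{cases}
\dive(a_\e\nabla u_\e)=0&\text{in }\Omega,\\[2pt]
-\e\Delta v_\e+\dfrac{v_\e-1}{4\e}+v_\e|\nabla u_\e|^2=0&\text{in }\Omega,\\[4pt]
(u_\e,v_\e)=(g,1)&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here and below,
\[
a_\e:=\eta_\e+v_\e^2,\qquad z_\e:=\sqrt{a_\e}\,\nabla u_\e .
\]
Under our assumptions on $\Omega$ and $g$, every critical point belongs to
$[\CC^{2,\alpha}(\overline\Omega)]^2$ \cite[Theorem 1.1]{BMR}. The classical
maximum principle then gives
\begin{equation}\label{eq:max}
0\leq v_\e\leq1,\qquad |u_\e|\leq\|g\|_\infty .
\end{equation}
The result to be proved is \cite[Theorem 2.1]{BRR}.

\begin{theorem}\label{thm:main}
Let $(u_\e,v_\e)$ be critical points of $AT_\e$ such that
\begin{equation}\label{eq:bound}
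M:=\sup_\e AT_\e(u_\e,v_\e)<\infty .
\end{equation}
Along a subsequence, $(u_\e,v_\e)\to(u,1)$ in $[L^2(\Omega)]^2$, where
$u\in SBV^2(\Omega)$ and $\dive(\nabla u)=0$ in $\mathcal D'(\Omega)$. If in
addition
\begin{equation}\label{eq:phase}
\int_\Omega\Big(\e|\nabla v_\e|^2+\frac{(1-v_\e)^2}{4\e}\Big)dx\to\HH^1(\Ju),
\end{equation}
then, for every $X\in\CC^1_c(\R^2;\R^2)$ with $X\cdot\nu=0$ on
$\partial\Omega$,
\begin{multline}\label{eq:goal}
\int_\Omega\big(|\nabla u|^2\Id-2\nabla u\otimes\nabla u\big):DX\,dx
+\int_{\Ju}(\Id-\nu_u\otimes\nu_u):DX\,d\HH^1\\
=-2\int_{\partial\Omega}(\nabla u\cdot\nu)(X\cdot\nabla g)\,d\HH^1 .
\end{multline}
\end{theorem}

In \eqref{eq:goal}, $\nabla u\cdot\nu$ is the normal trace of the
divergence-free field $\nabla u$. Lemma \ref{lem:stress} shows that it belongs
to $L^2(\partial\Omega)$.

\medskip

We now outline the proof and indicate where its ingredients come from. As in
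\cite{BMR,BRR}, the task is to identify the weak$^\star$ limit $T$ of the
stress-energy tensors
\begin{equation}\label{eq:Te}
T_\e:=S(z_\e)+\e S(\nabla v_\e)+\frac{(1-v_\e)^2}{4\e}\,\Id .
\end{equation}
The results of Section \ref{sec:prelim} imply that $\dive T$ is a measure and
that $\Tr T=\HH^1\res\Ju$. They are known from \cite{BMR,BRR}, and we include
short proofs. In Section \ref{sec:defect} we confine the defect measure to a
rectifiable set. We start from the identity \eqref{eq:pairing}, which is
observed in \cite[Remark 4.1]{BRR}, and estimate it on circles that miss $J_u$.
Bounding the energy in a disc through Wirtinger's inequality is a classical
device. It underlies Bonnet's monotonicity formula \cite{Bo}, and circles that
miss the jump set are used for minimizers of $MS$ in \cite{DLF}. In Section
\ref{sec:proof} we recover $T$ on a rectifiable set from its trace. This relies
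on a well-known tangency property of one-dimensional normal currents (see e.g.\
\cite[Section 5]{AM}), which we prove directly. The fact that the elastic term
does not contribute to the trace is already exploited in \cite{BRR}. The
potential term plays a similar role in Bethuel's work \cite{Be} on planar
Allen-Cahn systems.

\section{Preliminary results}\label{sec:prelim}

In the rest of the paper, $(u_\e,v_\e)$ are critical points satisfying
\eqref{eq:bound}. We use the lower bound of Ambrosio and Tortorelli in the
following form (see \cite{AT} or \cite[Chapter 4]{Br}).

\begin{theorem}\label{thm:AT}
Let $B$ be a disc and $\delta_k\to0^+$. Let $(w_k,\psi_k)\in[H^1(B)]^2$, with
$0\leq\psi_k\leq1$, converge in $[L^2(B)]^2$ to $(w,1)$, where
$w\in L^\infty(B)$. If
\[
L:=\liminf_{k\to\infty}\int_B\Big(\psi_k^2|\nabla w_k|^2
+\delta_k|\nabla\psi_k|^2+\frac{(1-\psi_k)^2}{4\delta_k}\Big)dx<\infty,
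\]
then $w\in SBV^2(B)$ and $\int_B|\nabla w|^2\,dx+\HH^1(J_w)\leq L$.
\end{theorem}

We begin with the first assertion of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:compact}
Along a subsequence, $(u_\e,v_\e)\to(u,1)$ in $[L^2(\Omega)]^2$ for some
$u\in SBV^2(\Omega)\cap L^\infty(\Omega)$. Moreover $z_\e\wto\nabla u$ and
$a_\e\nabla u_\e\wto\nabla u$ in $L^2(\Omega;\R^2)$. In particular,
$\dive(\nabla u)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, $v_\e\to1$ in $L^2(\Omega)$. The functions
$w_\e:=v_\e(2-v_\e)u_\e$ satisfy
\[
|\nabla w_\e|\leq2|z_\e|+2\|g\|_\infty(1-v_\e)|\nabla v_\e|,\qquad
u_\e-w_\e=(1-v_\e)^2u_\e .
\]
By Young's inequality they are bounded in $BV(\Omega)$, and $u_\e-w_\e\to0$ in
$L^1(\Omega)$. In view of \eqref{eq:max}, a subsequence of $u_\e$ therefore
converges in $L^2(\Omega)$ to a bounded function $u$.

Let $G\in\CC^1_c(\R^2)$ agree with $g$ on $\partial\Omega$. Outside $\Omega$,
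extend $u_\e$ and $u$ by $G$ and $v_\e$ by $1$, and denote the extensions by
$\hat u_\e$, $\hat u$, $\hat v_\e$. By Theorem \ref{thm:AT},
$\hat u\in SBV^2(B)$ for every disc $B$. Thus $u\in SBV^2(\Omega)$, and
$J_{\hat u}=\Ju$ up to an $\HH^1$-null set. Now let $s,t>0$ and $\xi\in\R^2$.
Applying the same theorem to the pairs $(s\hat u_\e+\xi\cdot x,\hat v_\e)$,
with the parameter $t\e$, we obtain for every disc $B$
\begin{multline}\label{eq:liminf}
\int_B|s\nabla\hat u+\xi|^2\,dx+\HH^1(\Ju\cap B)\\
\leq\liminf_{\e\to0}\int_B\Big(\hat v_\e^2|s\nabla\hat u_\e+\xi|^2
+t\e|\nabla\hat v_\e|^2+\frac{(1-\hat v_\e)^2}{4t\e}\Big)dx .
\end{multline}

Let $z$ be the weak $L^2$ limit of any subsequence of the bounded sequence
$z_\e$. Since $\sqrt{a_\e}$ is uniformly bounded and tends to $1$ in measure,
$a_\e\nabla u_\e\wto z$ along the same subsequence. Take $s=t=1$ and
$B\subset\Omega$ in \eqref{eq:liminf}, bound $v_\e^2$ by $a_\e$, and expand the
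squares. The terms in $|\xi|^2$ cancel in the limit, and we get
\[
2\xi\cdot\int_B(\nabla u-z)\,dx\leq M\qquad\text{for all }\xi\in\R^2 .
\]
So this integral vanishes for every disc $B\subset\Omega$, and $z=\nabla u$.
The last assertion follows from the first equation of \eqref{eq:EL}.
\end{proof}

Varying $t$ instead of $\xi$ in \eqref{eq:liminf} yields the equipartition of
the phase-field energy.

\begin{lemma}\label{lem:equi}
If \eqref{eq:phase} holds, then $\e|\nabla v_\e|^2$ and $(1-v_\e)^2/(4\e)$ both
converge weakly$^\star$ to $\frac12\HH^1\res\Ju$.
\end{lemma}

\begin{proof}
Let $\lambda_1$ and $\lambda_2$ be their respective limits along a
subsequence. Taking $\xi=0$ and letting $s\to0$ in \eqref{eq:liminf}, we find
$\HH^1(\Ju\cap B)\leq(t\lambda_1+t^{-1}\lambda_2)(\overline B)$ for every disc
$B$. Exhausting $B$ by smaller discs, we may replace $\overline B$ by $B$.
Hence, by (M1),
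\[
\HH^1\res\Ju\leq t\lambda_1+t^{-1}\lambda_2\qquad\text{for all }t>0 .
\]
For $t=1$ the two sides have the same total mass by \eqref{eq:phase}, so they
are equal. Thus, for each Borel set $E$, the function
$t\mapsto t\lambda_1(E)+t^{-1}\lambda_2(E)$ is minimal at $t=1$.
Differentiating gives $\lambda_1(E)=\lambda_2(E)$.
\end{proof}

The last preliminary result is the conservation law for $T_\e$. The boundary
estimate is that of \cite[Lemma 4.1]{BMR}.

\begin{lemma}\label{lem:stress}
We have $\nabla u\cdot\nu\in L^2(\partial\Omega)$. Along a subsequence,
$T_\e\wsto T$ for a measure $T$ with values in the symmetric matrices. There is
a constant $C$ such that, for all $X\in\CC^1_c(\R^2;\R^2)$,
\begin{align}
|\langle T,DX\rangle|&\leq C\|X\|_\infty,\label{eq:divT}\\
\langle T,DX\rangle&=-2\int_{\partial\Omega}(\nabla u\cdot\nu)(X\cdot\nabla g)
\,d\HH^1\qquad\text{if }X\cdot\nu=0\text{ on }\partial\Omega.\label{eq:tangent}
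\end{align}
\end{lemma}

\begin{proof}
The limit $T$ exists along a subsequence because
$\|T_\e\|_{L^1(\Omega)}\leq\sqrt2M$. Differentiating \eqref{eq:Te} and using
\eqref{eq:EL}, we get
\[
\dive T_\e=-2\dive(a_\e\nabla u_\e)\nabla u_\e
+2\Big(-\e\Delta v_\e+\frac{v_\e-1}{4\e}+v_\e|\nabla u_\e|^2\Big)\nabla v_\e=0 .
\]
Therefore
\begin{equation}\label{eq:parts}
\int_\Omega T_\e:DX\,dx=\int_{\partial\Omega}X\cdot T_\e\nu\,d\HH^1 ,
\end{equation}
where, by the boundary conditions,
\[
T_\e\nu=\Big[(1+\eta_\e)\big(|\nabla g|^2-|\partial_\nu u_\e|^2\big)
-\e|\partial_\nu v_\e|^2\Big]\nu-2(1+\eta_\e)(\partial_\nu u_\e)\nabla g .
\]
Choosing in \eqref{eq:parts} a fixed field equal to $\nu$ on $\partial\Omega$
shows that
\[
\sup_\e\int_{\partial\Omega}
\big(|\partial_\nu u_\e|^2+\e|\partial_\nu v_\e|^2\big)\,d\HH^1<\infty .
\]
So $T_\e\nu$ is bounded in $L^1(\partial\Omega;\R^2)$, and \eqref{eq:divT}
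follows from \eqref{eq:parts}. Next, for $\varphi\in\CC^1(\overline\Omega)$,
\[
\int_{\partial\Omega}(1+\eta_\e)(\partial_\nu u_\e)\varphi\,d\HH^1
=\int_\Omega a_\e\nabla u_\e\cdot\nabla\varphi\,dx
\to\int_\Omega\nabla u\cdot\nabla\varphi\,dx .
\]
The limit is, by definition, the action of $\nabla u\cdot\nu$ on $\varphi$.
Being bounded in $L^2(\partial\Omega)$, the sequence
$(1+\eta_\e)\partial_\nu u_\e$ thus converges weakly in that space to
$\nabla u\cdot\nu$. Letting $\e\to0$ in \eqref{eq:parts} for a tangent field
$X$ gives \eqref{eq:tangent}.
\end{proof}

\section{Localization of the defect measure}\label{sec:defect}

After a further extraction, there is a measure $\sigma\geq0$, supported in
$\overline\Omega$, such that
\[
|z_\e-\nabla u|^2\wsto\sigma .
\]
The next statement does not require \eqref{eq:phase}.

\begin{proposition}\label{prop:defect}
There is a Borel set $Z$ with $\HH^1(Z)=0$ such that $\sigma$ is concentrated
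on $J_u\cup\partial\Omega\cup Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: an equation for $\sigma$.} Since $z_\e\wto\nabla u$, we have
$|z_\e|^2\wsto|\nabla u|^2+\sigma$. By \eqref{eq:EL},
$|z_\e|^2=\dive(u_\e a_\e\nabla u_\e)$. As $u_\e\to u$ strongly and
$a_\e\nabla u_\e\wto\nabla u$ weakly in $L^2$, it follows that
\begin{equation}\label{eq:pairing}
\dive(u\nabla u)=|\nabla u|^2+\sigma\qquad\text{in }\mathcal D'(\Omega).
\end{equation}

\emph{Step 2: circles that miss the jump set.} Fix $x\in\Omega$, write
$B_r=B_r(x)$ for $0<r<\dist(x,\partial\Omega)$, and let $n$ be the outer unit
normal to $B_r$. Set
\[
F(r):=\int_{B_r}(1+|\nabla u|^2)\,dy,\qquad E:=\{|y-x|:\ y\in J_u\}.
\]
The function $F$ is increasing and absolutely continuous, and
$F(r)\geq\pi r^2$. The set $E$ is the image of a Borel set by a $1$-Lipschitz
map. It is thus Lebesgue measurable, and
\begin{equation}\label{eq:E}
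\LL^1(E\cap(0,r))\leq\HH^1(J_u\cap B_r).
\end{equation}
Testing $\dive(\nabla u)=0$ and \eqref{eq:pairing} with radial functions gives,
for a.e.\ $r$,
\[
\int_{\partial B_r}\nabla u\cdot n\,d\HH^1=0,\qquad
\int_{\partial B_r}u\,\nabla u\cdot n\,d\HH^1
=\int_{B_r}|\nabla u|^2\,dy+\sigma(B_r).
\]
Let $c_r$ be the mean of $u$ on $\partial B_r$. For a.e.\ $r\notin E$, property
(S) allows us to use Wirtinger's inequality
$\|u-c_r\|_{L^2(\partial B_r)}\leq
r\|\nabla u\cdot n^\perp\|_{L^2(\partial B_r)}$. Hence
\begin{align*}
\int_{B_r}|\nabla u|^2\,dy+\sigma(B_r)
&=\int_{\partial B_r}(u-c_r)\,\nabla u\cdot n\,d\HH^1\\
&\leq r\,\|\nabla u\cdot n^\perp\|_{L^2(\partial B_r)}
\|\nabla u\cdot n\|_{L^2(\partial B_r)}
\leq\frac r2\int_{\partial B_r}|\nabla u|^2\,d\HH^1 .
\end{align*}
Adding $\pi r^2=\frac r2\HH^1(\partial B_r)$ to both sides, we obtain
\begin{equation}\label{eq:key}
F(r)+\sigma(B_r)\leq\frac r2F'(r)\qquad\text{for a.e.\ }r\notin E .
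\end{equation}

\emph{Step 3: conclusion.} By (M2), there is a Borel set $Z$ with $\HH^1(Z)=0$
such that $\HH^1(J_u\cap B_r(x))=o(r)$ for all $x\notin J_u\cup Z$. Suppose
that $\sigma(\Omega\setminus(J_u\cup Z))>0$. By (M1), we can pick
$x\in\Omega\setminus(J_u\cup Z)$ and $\kappa>0$ such that
$\sigma(B_r)\geq\kappa F(r)$ for all small $r$. Then \eqref{eq:key} and
\eqref{eq:E} give, as $r\to0$,
\[
\log\frac{F(r)}{F(r/2)}=\int_{r/2}^r\frac{F'(\rho)}{F(\rho)}\,d\rho
\geq2(1+\kappa)\int_{(r/2,r)\setminus E}\frac{d\rho}{\rho}
=(1+\kappa)\log4-o(1).
\]
So there are $q>4$ and $r_0>0$ such that $F(r)\geq qF(r/2)$ for all
$r\leq r_0$. By iteration,
\[
F(r_0)\geq q^kF(2^{-k}r_0)\geq\pi r_0^2\,(q/4)^k
\qquad\text{for all }k\in\mathbb N,
\]
which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to compute $T$ on a rectifiable set. Since \eqref{eq:divT} holds in
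the whole plane, boundary points need no separate treatment.

\begin{lemma}\label{lem:trace}
Let $T$ be a measure on $\R^2$, with values in the symmetric $2\times2$
matrices, that satisfies \eqref{eq:divT}. Then $|T|$ vanishes on $\HH^1$-null
sets and, for every rectifiable set $\Sigma$,
\[
T\res\Sigma=(\Id-\nu_\Sigma\otimes\nu_\Sigma)\,(\Tr T)\res\Sigma .
\]
\end{lemma}

\begin{proof}
Write $T=A|T|$. We claim that, for $f\in\CC^1(\R^2)$ and $K\subset\R^2$
compact,
\begin{equation}\label{eq:claim}
\LL^1(f(K))=0\quad\Longrightarrow\quad A\nabla f=0\quad|T|\text{-a.e.\ on }K .
\end{equation}
Indeed, let $N:=f(K)$ and
$h_k(t):=\int_{-\infty}^t(1-k\dist(s,N))^+\,ds$. Since $N$ is compact and
negligible, $h_k\to0$ uniformly, while $0\leq h_k'\leq1$ and
$h_k'\to\mathbf 1_N$ pointwise. Given $Y\in\CC^1_c(\R^2;\R^2)$, apply
\eqref{eq:divT} to $X=h_k(f)Y$, for which
$DX=h_k'(f)\,Y\otimes\nabla f+h_k(f)DY$. By dominated convergence,
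\[
\int_{f^{-1}(N)}Y\cdot A\nabla f\,d|T|=0 .
\]
As $Y$ is arbitrary and $K\subset f^{-1}(N)$, this proves \eqref{eq:claim}.

If $\HH^1(K)=0$, then \eqref{eq:claim} applies to both coordinate functions, so
$|T|(K)=0$. By inner regularity, $|T|$ vanishes on all $\HH^1$-null sets.

A rotated $\CC^1$ graph $\Gamma$ is the zero set of some $f\in\CC^1(\R^2)$
whose gradient never vanishes. By \eqref{eq:claim}, $A\nu_\Gamma=0$ holds
$|T|$-a.e.\ on $\Gamma$. Since $\HH^1$-null sets can be discarded,
$A\nu_\Sigma=0$ holds $|T|$-a.e.\ on $\Sigma$. Finally, a symmetric $2\times2$
matrix $A$ that annihilates a unit vector $e$ is equal to
$(\Tr A)(\Id-e\otimes e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is contained in Lemma \ref{lem:compact}. Assume
\eqref{eq:phase}, and let $T$, $\sigma$ and $Z$ be as in Lemma \ref{lem:stress}
and Proposition \ref{prop:defect}. The set
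$\Sigma:=J_u\cup\partial\Omega\cup Z$ is rectifiable and contains $\Ju$. Since
$S$ is trace free, $\Tr T_\e=(1-v_\e)^2/(2\e)$, and Lemma \ref{lem:equi} gives
\begin{equation}\label{eq:trT}
\Tr T=\HH^1\res\Ju .
\end{equation}
The expression $S(z_\e)-S(\nabla u)-S(z_\e-\nabla u)$ is bilinear in $\nabla u$
and $z_\e-\nabla u$, so it tends weakly to $0$ in $L^1$. Consequently
\[
S(z_\e-\nabla u)+\e S(\nabla v_\e)+\frac{(1-v_\e)^2}{4\e}\,\Id
\ \wsto\ R:=T-S(\nabla u)\LL^2\res\Omega ,
\]
and so $|R|\leq\sqrt2\,(\sigma+\HH^1\res\Ju)$ by Lemma \ref{lem:equi}. By
Proposition \ref{prop:defect}, $R$ is concentrated on $\Sigma$. As
$\LL^2(\Sigma)=0$, this means that $R=T\res\Sigma$. Lemma \ref{lem:trace} and
\eqref{eq:trT} now yield
\[
T=S(\nabla u)\LL^2\res\Omega+(\Id-\nu_u\otimes\nu_u)\,\HH^1\res\Ju .
\]
Inserting this formula in \eqref{eq:tangent} gives \eqref{eq:goal}.
\end{proof}

\begin{remark}
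The proof does not show that $\sigma$ vanishes on $\Sigma$, only that it leaves
no contribution in $T$. In particular, it does not settle whether $u$ satisfies
the Neumann condition on $\Ju$, a question left open in \cite{BMR,BRR}.
\end{remark}

\end{document}
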